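\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}

\title[Maximal Borel Anosov representations]{A short proof that maximal Borel Anosov representations into $\mathrm{Sp}(4,\mathbb{R})$ are Hitchin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davalo's theorem that a maximal and Borel Anosov representation of a closed surface group into $\Sp(4,\R)$ is Hitchin. It rests on an integral formula for the symplectic pairing of two points of the boundary curve. We also recover his characterization of maximality in $\Sp(2n,\R)$ by the hyperconvexity property $H_n$.
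\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g\geq 2$. Two families of representations of $\Gamma_g$ into $\Sp(2n,\R)$ generalize the Fuchsian ones. \emph{Hitchin} representations \cite{Hit} are those that can be deformed, in $\SL(2n,\R)$, to a Fuchsian representation composed with an irreducible representation $\SL(2,\R)\to\SL(2n,\R)$. \emph{Maximal} representations \cite{BIW} are those whose Toledo invariant takes the largest possible value.

\medskip

Both families are Anosov, but not in the same sense. Labourie \cite{Lab} showed that Hitchin representations are Borel Anosov. Burger--Iozzi--Labourie--Wienhard \cite{BILW} showed that maximal representations, which include the Hitchin ones for a suitable orientation, are Anosov with respect to the stabilizer of a Lagrangian. Davalo proved that in $\Sp(4,\R)$ the stronger property singles out the Hitchin representations among the maximal ones, answering a question recorded in \cite[Question 50.7]{Can}. The purpose of this paper is to give a simpler proof of his result.

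\begin{thm}[Davalo \cite{Dav}]\label{thm:main}
If $\rho:\Gamma_g\to\Sp(4,\R)$ is maximal and Borel Anosov, then $\rho$ is Hitchin.
\end{thm}

By a theorem of Guichard \cite{Gui}, it is enough to show that any four points of the boundary curve in $\mathbb{P}(\R^4)$ span $\R^4$. We send one of the four points to infinity. We then find a parametrization of the rest of the curve by an interval, a lift $t\mapsto X_t\in\R^4$ and a continuous real function $t\mapsto s_t$ such that the symplectic form satisfies:
\begin{equation}\label{eq:intro}
\omega(X_a,X_b)=\int_a^b (s_t-s_a)(s_t-s_b)\dt .
\end{equation}
By transversality the left-hand side does not vanish for $a\neq b$, and this forces $s$ to be strictly monotone. The Pfaffian of the four points is then a sum of two integrals of positive functions.

\medskip

To obtain \eqref{eq:intro} we compute, in Section \ref{sec:derivative}, the derivative of the boundary map in the space of Lagrangians. Its difference quotients are ratios of values of a bilinear form attached to a triple of boundary points, and the definition of an Anosov representation gives their limits. This works in every dimension, and it also yields the second theorem of \cite{Dav} in a few lines.

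\begin{thm}[Davalo \cite{Dav}]\label{thm:Hn}
For an $\{n-1,n\}$-Anosov representation $\rho:\Gamma_g\to\Sp(2n,\R)$, property $H_n$ is equivalent to maximality for one of the two orientations of $\partial\Gamma_g$.
\end{thm}

The closest earlier work is \cite{Dav}, which contains the only other proof of Theorem \ref{thm:main} that we know. That proof starts from the regularity theorem of Pozzetti--Sambarino--Wienhard \cite{PSW}. It deduces property $H_1$ from property $H_2$ by studying configurations of points in a hyperbolic plane, and then passes from triples to quadruples with a result of Labourie \cite[Lemma 7.1]{Lab}. The present proof uses neither of these two results, nor the configurations. It relies on the basic properties of boundary maps, on the description of maximal representations by their boundary maps, and on Guichard's theorem. All three are also used in \cite{Dav}.

\medskip

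Several ideas are borrowed. Integrating the rank one derivative of the Lagrangian curve in a linear chart is Davalo's idea, and Lemma \ref{lem:monotone} is a scalar version of his argument with convex cones. Proposition \ref{prop:derivative} is a case of the regularity theorem of \cite{PSW}, put in the form used in \cite{Dav} and with an explicit parameter; see \cite{ZZ} for related results. Measuring vectors with the forms attached to maximal triples goes back to \cite{BILW}, and property $H_k$ is read as the injectivity of a projection in \cite{BP}. Our contribution is the direct proof of Proposition \ref{prop:derivative}, formula \eqref{eq:intro}, and the deduction of hyperconvexity from this formula.

\medskip

Sections \ref{sec:anosov} and \ref{sec:charts} fix notation. Theorem \ref{thm:Hn} is proved in Section \ref{sec:Hn} and Theorem \ref{thm:main} in Section \ref{sec:hyperconvex}. These last two sections are independent of each other.

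\section{Anosov representations and boundary maps.}\label{sec:anosov}

We fix a hyperbolic metric on the surface, so that $\partial\Gamma_g=\partial\Hyp$, and we write $\phi_r$ for the geodesic flow on $T^1\Hyp$. Given $\rho:\Gamma_g\to\SL(N,\R)$, we choose a continuous family of norms $(\|\cdot\|_p)_{p\in T^1\Hyp}$ on $\R^N$ with $\|\rho(\gamma)v\|_{\gamma p}=\|v\|_p$ for all $\gamma\in\Gamma_g$. In other words, we choose a norm on the associated flat bundle.

We use the original definition of Anosov representations. It does not depend on these choices, and it is equivalent to the definition by singular value gaps \cite{KLP}, \cite[Section 4]{BPS}.

\begin{defn}[\cite{Lab}, \cite{GW}]\label{defn:anosov}
The representation $\rho$ is \emph{$\{k\}$-Anosov} if there are continuous equivariant \emph{boundary maps} $x\mapsto x^k_\rho$ and $x\mapsto x^{N-k}_\rho$ from $\partial\Gamma_g$ to the Grassmannians of $k$-planes and $(N-k)$-planes, and constants $A,\kappa>0$, such that for all distinct $x,z\in\partial\Gamma_g$:
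\begin{itemize}
\item[(i)] $x^k_\rho\oplus z^{N-k}_\rho=\R^N$ (\emph{transversality});
\item[(ii)] if $p\in T^1\Hyp$ directs the geodesic from $z$ to $x$, then for all $r\geq0$ and all non-zero $v\in x^k_\rho$, $w\in z^{N-k}_\rho$:
$$\frac{\|v\|_{\phi_rp}}{\|w\|_{\phi_rp}}\leq Ae^{-\kappa r}\,\frac{\|v\|_p}{\|w\|_p}.$$
\end{itemize}
It is \emph{$\Theta$-Anosov} if it is $\{k\}$-Anosov for all $k\in\Theta$, and \emph{Borel Anosov} if this holds for $\Theta=\{1,\dots,N-1\}$. We set $x^0_\rho=\{0\}$ and $x^N_\rho=\R^N$, the condition being empty for $k=0$.
\end{defn}

The following facts are standard \cite{GW}, \cite{BPS}. A $\{k\}$-Anosov representation is $\{N-k\}$-Anosov with the same boundary maps. If $x$ is the attracting fixed point of $\gamma$, then $x^k_\rho$ is the attracting $k$-plane of $\rho(\gamma)$, and such points $x$ are dense. One has $x^k_\rho\subset x^\ell_\rho$ whenever $k\leq\ell$ and both are defined. Finally, if $\rho$ preserves a symplectic form $\omega$, then $(x^k_\rho)^\perp=x^{N-k}_\rho$, since this holds at attracting fixed points.

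\medskip

Let $\T$ be the space of triples of pairwise distinct points of $\partial\Gamma_g$. To $\tau=(x,y,z)\in\T$ we associate the unit vector $p(\tau)$ that directs the geodesic from $z$ to $x$ and is based at the orthogonal projection of $y$. We write $\|\cdot\|_\tau=\|\cdot\|_{p(\tau)}$. The map $p$ identifies each of the two components of $\T$ equivariantly with $T^1\Hyp$, so $\Gamma_g$ acts cocompactly on $\T$.

When $x,z$ are fixed and $y$ tends to $x$ from either side, the projection of $y$ tends to $x$ along the geodesic. Hence (ii) gives, for $v\in x^k_\rho$ and $w\in z^{N-k}_\rho\setminus\{0\}$:
\begin{equation}\label{eq:domination}
\lim_{y\to x}\frac{\|v\|_{(x,y,z)}}{\|w\|_{(x,y,z)}}=0.
\end{equation}

\section{Linear charts and maximal representations.}\label{sec:charts}

From now on $\rho:\Gamma_g\to\Sp(2n,\R)$ is $\{n-1,n\}$-Anosov. For $(x,y,z)\in\T$ we define a bilinear form on the Lagrangian $x^n_\rho$ by:
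$$q^y_{x,z}(v,v')=\omega(v,\widehat{v}'),$$
where $\widehat{v}'$ is the unique vector of $y^n_\rho$ congruent to $v'$ modulo $z^n_\rho$. This form depends continuously and equivariantly on the triple.

\medskip

Fix $z\in\partial\Gamma_g$ and let $e=(0,\dots,0,1)\in\R^n$. Choose a Lagrangian complementary to $z^n_\rho$, a basis of it whose last vector lies in $z^{n+1}_\rho$, and the dual basis of $z^n_\rho$. This gives coordinates $\R^{2n}=\R^n\times\R^n$ in which $\omega\big((u_1,u_2),(u_1',u_2')\big)=u_1\cdot u_2'-u_2\cdot u_1'$ and:
$$z^{n-1}_\rho=\{0\}\times e^\perp,\qquad z^n_\rho=\{0\}\times\R^n,\qquad z^{n+1}_\rho=\R e\times\R^n.$$
For $x\neq z$ the Lagrangian $x^n_\rho$ is transverse to $z^n_\rho$, and its hyperplane $x^{n-1}_\rho$ is transverse to $z^{n+1}_\rho$. There are therefore a unique symmetric matrix $M_x$ and a unique linear form $\lambda_x$ on $\R^n$ with $\lambda_x(e)=1$, both continuous in $x$, such that:
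$$x^n_\rho=\{(u,M_xu)\mid u\in\R^n\},\qquad x^{n-1}_\rho=\{(u,M_xu)\mid u\in\Ker\lambda_x\}.$$
For $v=(u,M_xu)$ and $v'=(u',M_xu')$ one has:
\begin{equation}\label{eq:chart}
q^y_{x,z}(v,v')=\omega\big((u,M_xu),(u',M_yu')\big)=u\cdot(M_y-M_x)u'.
\end{equation}
Thus $q^y_{x,z}$ is symmetric, and it is non-degenerate because $x^n_\rho\cap y^n_\rho=\{0\}$. Maximality can be read on these forms.

\begin{thm}[{\cite{BILW}, \cite[Theorem 8]{BIW}}]\label{thm:maximal}
Fix an orientation of $\partial\Gamma_g$. An $\{n\}$-Anosov representation into $\Sp(2n,\R)$ is maximal if and only if $q^y_{x,z}$ is positive definite for every positively oriented triple $(x,y,z)$.
\end{thm}

Exchanging $x$ and $y$ reverses both the orientation of the triple and the sign of $M_y-M_x$. So for a maximal representation all the forms $q^y_{x,z}$ are definite, and in particular the following condition holds:
\begin{equation}\tag{$*$}\label{eq:star}
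\text{for all $(x,y,z)\in\T$, the form $q^y_{x,z}$ is non-zero on the line $x^n_\rho\cap z^{n+1}_\rho$.}
\end{equation}

\section{The derivative of the boundary map.}\label{sec:derivative}

Assume that \eqref{eq:star} holds. In the coordinates attached to $z$, the line $x^n_\rho\cap z^{n+1}_\rho$ is spanned by $(e,M_xe)$. By \eqref{eq:chart}, the continuous function $x\mapsto e\cdot M_xe$ is then injective on $\partial\Gamma_g\setminus\{z\}$, so it is a homeomorphism onto an open interval $I\subset\R$. We use it to identify $\partial\Gamma_g\setminus\{z\}$ with $I$, so that $e\cdot M_xe=x$.

\begin{prop}\label{prop:derivative}
If $\rho$ satisfies \eqref{eq:star}, then for all $a,b\in I$ and $u,u'\in\R^n$:
$$u\cdot(M_b-M_a)u'=\int_a^b\lambda_t(u)\lambda_t(u')\dt.$$
\end{prop}

\begin{proof}
Consider the norm of $q^y_{x,z}$ and the norm of its restriction to $x^n_\rho\cap z^{n+1}_\rho$, both measured with $\|\cdot\|_\tau$ for $\tau=(x,y,z)$. These are continuous invariant functions on $\T$, and they are positive by \eqref{eq:star}. By cocompactness their ratio is bounded by a constant $C$.

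\medskip

Now fix $z$ and $x\in I$, and let $w=(e,M_xe)\in z^{n+1}_\rho$. For $y\neq x$ in $I$ set $D_y=(M_y-M_x)/(y-x)$. Since $q^y_{x,z}(w,w)=y-x$, we get for $v=(u,M_xu)$ and $v'=(u',M_xu')$:
$$|u\cdot D_yu'|=\left|\frac{q^y_{x,z}(v,v')}{q^y_{x,z}(w,w)}\right|\leq C\,\frac{\|v\|_\tau}{\|w\|_\tau}\,\frac{\|v'\|_\tau}{\|w\|_\tau}.$$
If $u\in\Ker\lambda_x$ then $v\in x^{n-1}_\rho$, so $\|v\|_\tau/\|w\|_\tau\to0$ as $y\to x$ by \eqref{eq:domination}. Hence $u\cdot D_yu'\to0$ when $u\in\Ker\lambda_x$ and $u'\in\Ker\lambda_x\cup\{e\}$. Moreover $D_y$ is symmetric and $e\cdot D_ye=1$. As $\R^n=\Ker\lambda_x\oplus\R e$, it follows that for all $u,u'\in\R^n$:
$$\lim_{y\to x}u\cdot D_yu'=\lambda_x(u)\lambda_x(u').$$
So $x\mapsto u\cdot M_xu'$ is differentiable with continuous derivative $\lambda_x(u)\lambda_x(u')$, and we conclude by integrating.
\end{proof}

\section{Property \texorpdfstring{$H_n$}{Hn} and maximality.}\label{sec:Hn}

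\begin{defn}
The representation $\rho$ has \emph{property $H_n$} if the sum
$$(x^n_\rho\cap z^{n+1}_\rho)+(y^n_\rho\cap z^{n+1}_\rho)+z^{n-1}_\rho$$
is direct for all $(x,y,z)\in\T$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:Hn}]
In the coordinates attached to $z$ the three summands are $\R(e,M_xe)$, $\R(e,M_ye)$ and $\{0\}\times e^\perp$. Their sum is direct exactly when $e\cdot(M_y-M_x)e\neq0$. Thus property $H_n$ is condition \eqref{eq:star}, which maximal representations satisfy.

Conversely, assume \eqref{eq:star}, and fix $z$ and $a<b$ in $I$. The form $q^b_{a,z}$ is positive semi-definite by Proposition \ref{prop:derivative}. It is non-degenerate, hence positive definite. The signature of $q^y_{x,z}$ is locally constant on $\T$, so these forms are positive definite on the whole component of $(a,b,z)$. By Theorem \ref{thm:maximal}, $\rho$ is maximal for the corresponding orientation.
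\end{proof}

\section{Hyperconvexity in \texorpdfstring{$\Sp(4,\R)$}{Sp(4,R)}.}\label{sec:hyperconvex}

We will conclude with the following criterion. It is stated in \cite{Gui} for $\PSL(N,\R)$, which makes no difference since paths of representations lift to $\SL(N,\R)$.

\begin{thm}[{\cite[Th\'eor\`eme 1]{Gui}}]\label{thm:guichard}
Let $\rho:\Gamma_g\to\SL(N,\R)$ be a representation. Suppose that there is a continuous equivariant map $\partial\Gamma_g\to\mathbb{P}(\R^N)$ that sends any $N$ distinct points to lines in direct sum. Then $\rho$ is Hitchin.
\end{thm}

Let $\rho:\Gamma_g\to\Sp(4,\R)$ be maximal and Borel Anosov, so that \eqref{eq:star} holds. Fix $z\in\partial\Gamma_g$ and keep the notation of Sections \ref{sec:charts} and \ref{sec:derivative}, with $n=2$. There is a continuous function $s:I\to\R$ such that $\lambda_t(\alpha,\beta)=\beta-s_t\alpha$. The kernel of $\lambda_t$ is spanned by $u_t=(1,s_t)$, so the lines $t^1_\rho$ and $z^1_\rho$ are spanned respectively by:
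$$X_t=(u_t,M_tu_t)\qquad\text{and}\qquad Z=\big((0,0),(1,0)\big).$$
Note that $\omega(X_t,Z)=1$ and $\lambda_t(u_a)=s_a-s_t$. Therefore \eqref{eq:chart} and Proposition \ref{prop:derivative} give the formula announced in the introduction:
\begin{equation}\label{eq:key}
\omega(X_a,X_b)=u_a\cdot(M_b-M_a)u_b=\int_a^b(s_t-s_a)(s_t-s_b)\dt.
\end{equation}

\begin{lem}\label{lem:monotone}
The function $s$ is strictly monotone.
\end{lem}

\begin{proof}
For $a\neq b$ the line $a^1_\rho$ is transverse to $b^3_\rho=(b^1_\rho)^\perp$, so $\omega(X_a,X_b)\neq0$. Hence $\omega(X_a,X_b)$ has constant sign on the connected set $\{(a,b)\in I^2\mid a<b\}$.

Take a compact interval $J\subset I$ of positive length. Choose $a<b$ in $J$ such that $s_a$ and $s_b$ are, in some order, the minimum and the maximum of $s$ on $J$ (any two points will do if $s$ is constant on $J$). For this pair the integrand in \eqref{eq:key} is non-positive, so the constant sign is negative.

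If we had $s_a=s_b$ for some $a<b$, the integrand in \eqref{eq:key} would be a square, and $\omega(X_a,X_b)$ would be non-negative. So $s$ is injective. Being continuous, it is strictly monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider four distinct points of $\partial\Gamma_g$. Call one of them $z$, and let $a<b<c$ be the three others, seen in $I$. Since $\omega(X_t,Z)=1$ for all $t$, the Pfaffian formula and \eqref{eq:key} give:
\begin{align*}
\tfrac12(\omega\wedge\omega)(X_a,X_b,X_c,Z)
&=\omega(X_a,X_b)+\omega(X_b,X_c)-\omega(X_a,X_c)\\
&=\int_a^b(s_t-s_a)(s_c-s_b)\dt+\int_b^c(s_c-s_t)(s_b-s_a)\dt.
\end{align*}
By Lemma \ref{lem:monotone}, each integrand is positive in the interior of its interval, whether $s$ is increasing or decreasing. The left-hand side is therefore non-zero, and the lines $a^1_\rho$, $b^1_\rho$, $c^1_\rho$, $z^1_\rho$ are in direct sum. Theorem \ref{thm:guichard}, applied to the map $x\mapsto x^1_\rho$, shows that $\rho$ is Hitchin.
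\end{proof}

\begin{rem}
The model case is the Veronese curve $X_t=(1,t,-t^3/6,t^2/2)$, for which $s_t=t$. Both sides of \eqref{eq:key} are then equal to $-(b-a)^3/6$, and the Pfaffian above is $\frac12(b-a)(c-b)(c-a)$.
\end{rem}

\begin{thebibliography}{BILW05}

\bibitem[BP21]{BP}
J. Beyrer and B. Pozzetti, \emph{A collar lemma for partially hyperconvex surface group representations}, Trans. Amer. Math. Soc. \textbf{374} (2021), arXiv:2004.03559.

\bibitem[BPS19]{BPS}
J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[BILW05]{BILW}
M. Burger, A. Iozzi, F. Labourie and A. Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005), 543--589.

\bibitem[BIW10]{BIW}
M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010), 517--566.

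\bibitem[Can21]{Can}
R. Canary, \emph{Anosov representations: informal lecture notes}, 2021.

\bibitem[Dav24]{Dav}
C. Davalo, \emph{Maximal and Borel Anosov representations into $\Sp(4,\R)$}, Adv. Math. (2024), arXiv:2201.05584.

\bibitem[Gui08]{Gui}
O. Guichard, \emph{Composantes de Hitchin et repr\'esentations hyperconvexes de groupes de surface}, J. Differential Geom. \textbf{80} (2008), 391--431.

\bibitem[GW12]{GW}
O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[Hit92]{Hit}
N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[KLP17]{KLP}
M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017), 808--898.

\bibitem[Lab06]{Lab}
F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

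\bibitem[PSW21]{PSW}
B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. \textbf{774} (2021), 1--51.

\bibitem[ZZ19]{ZZ}
T. Zhang and A. Zimmer, \emph{Regularity of limit sets of Anosov representations}, arXiv:1903.11021.

\end{thebibliography}

\end{document}
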